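\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\En}{\mathscr E}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\allowdisplaybreaks

\title[The stochastic LLBar equation in critical spaces: a short proof]{A short proof of global well-posedness for the stochastic Landau--Lifshitz--Baryakhtar equation in critical spaces}
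\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila proved that the stochastic Landau--Lifshitz--Baryakhtar equation on a bounded domain of dimension $d\le3$ is globally well posed in the critical Besov spaces $B^{d/q-1}_{q,p}$. We give a short proof of their theorem, for the same parameters and with the same regularity. It consists of one contraction in a time-weighted norm and two applications of It\^o's formula, and it uses no abstract theory of nonlinear equations. The proof needs less of the noise and gives uniqueness in the larger class $L^2_tH^1_x\cap L^4_{t,x}$.
\end{abstract}

\keywords{Stochastic Landau--Lifshitz--Baryakhtar equation, critical spaces, Kato's method, pathwise uniqueness}
\subjclass[2020]{Primary: 60H15; Secondary: 35K35, 35B65}

\maketitle
\setcounter{tocdepth}{2}
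\tableofcontents

\section{Introduction}

The Landau--Lifshitz--Baryakhtar equation \cite{Bar84} governs the magnetization of a ferromagnet when its length may vary and exchange interactions contribute to the damping. Thermal fluctuations are modelled by a noise term. On a smooth bounded domain $\D\subset\R^d$, $d\in\{1,2,3\}$, the magnetization $u$ takes values in $\R^3$ and obeys
\[
\rd u=\bigl(\lambda_r\Heff-\lambda_e\Delta\Heff-\gamma u\times\Heff\bigr)\,\rd t+\sum_{k\ge1}g_k(t,\omega,\cdot,u)\,\rd W^k,
\]
where $\Heff=\alpha\Delta u+\kappa_1u-\kappa_2|u|^2u$ and $\partial_nu=\partial_n\Heff=0$ on $\partial\D$. The constant $\kappa_1$ is real and the others are positive. The $W^k$ are independent Brownian motions for a filtration $(\mathcal F_t)$ that satisfies the usual conditions.

Expanding $\Heff$ leads to
\begin{equation}\label{eq:main}
\rd u+Au\,\rd t=F(u)\,\rd t+G(u)\,\rd W,\qquad u(0)=u_0,
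\end{equation}
with boundary conditions $\partial_nu=\partial_n\Delta u=0$, noise coefficient $G(u)=(g_k(t,\omega,\cdot,u))_{k\ge1}$, and
\[
Au=\alpha_1\Delta^2u+\alpha_2\Delta u+\alpha_3u,\qquad
F(u)=\gamma_1\Delta(|u|^2u)+\gamma_2\Delta u\times u-\gamma_3|u|^2u.
\]
We treat \eqref{eq:main} for arbitrary $\alpha_1,\gamma_1,\gamma_2,\gamma_3>0$ and $\alpha_2,\alpha_3\in\R$.

\subsection{Overview of earlier results}

The deterministic problem was solved in \cite{ST23}. For the stochastic problem, global solutions with $H^2$ data were constructed in \cite{GST24}. Data in $H^1$ and $L^2$ were studied in \cite{XZL26} on bounded domains and in \cite{LX26} on $\R^d$. Both of these papers leave uniqueness open for $L^2$ data when $d=3$.

The theorem proved here is due to Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila \cite[Theorem~3.10]{BEMO26}, and theirs is the only earlier proof we know. A related result for the Cahn--Hilliard equation is in \cite{BCGKW26}. The argument of \cite{BEMO26} builds two solutions. A global $H^1$ solution comes from the critical variational theory, abstract regularization theorems and moment estimates. A local Besov solution comes from a shifted version of the theory in \cite{AV25}, whose hypotheses are checked by paraproducts and bilinear interpolation. The two are then identified, and a critical blow-up criterion is applied. The endpoint $p=q=2$ requires a separate argument.

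We construct a single solution, by the same argument for all parameters. There are three ingredients.
\begin{enumerate}[(1)]
\item The difference of two solutions can be estimated directly in $H^{-1}$, because the cubic term is monotone there and the worst part of the precession term cancels. Existence can therefore be proved in whichever space is most convenient.
\item In a time-weighted norm on $L^\infty\cap W^{1,q}$, the Leibniz rule suffices to estimate the drift. Truncating this norm at the level $\varepsilon+nt^{1/4}$ gives a contraction on all of $[0,T]$.
\item The Ginzburg--Landau energy, discounted in time, is a nonnegative local supermartingale. Together with linear regularity, this shows that the truncation is inactive for large $n$.
\end{enumerate}
The only substantial result that we quote is maximal regularity for the \emph{linear} equation, without weights. The variational theorems of \cite[Section~3.1]{BEMO26} are separate results, which we neither use nor reprove.

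Most of the techniques are borrowed. Time-weighted contractions go back to Kato \cite{Kat84}; see \cite{Can97} for Besov data, \cite{MRW24} for an abstract version and \cite{NT26} for time weights in SPDEs. The $H^{-1}$ estimate is standard for the Cahn--Hilliard equation \cite{DD96}, and the random exponential weight used with it is that of \cite{Sch97}. The factorization method is from \cite{DKZ87}, and truncation by radial retraction is a common device, see \cite{Brz97}. From \cite{BEMO26} we take the use of the energy and the idea of applying linear regularity to stopped forcing terms. It\^o's formula for the energy is justified by smoothing, as in \cite{BCGKW26,LX26}, and \cite{LX26} also uses an energy whose drift grows at most linearly. We have not found the cancellation in (1) or the moving truncation level in (2) in earlier work on this equation.

\subsection{Outline of the paper}

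Section~\ref{sec:prelim} collects the linear theory and defines the weighted norm. Section~\ref{sec:results} contains the statements. In Section~\ref{sec:proofs} we prove uniqueness, solve the truncated equation, and remove the truncation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Function spaces are over $\D$ with values in $\R^3$, and $\langle\cdot,\cdot\rangle$ is the duality extending the $L^2$ inner product. We put $L^p_*(0,T)=L^p((0,T),\rd t/t)$. The matrix $\nabla u\times v$ has columns $\partial_ju\times v$, and a colon denotes the Frobenius product. Constants, written $C$ or hidden in $\lesssim$, are deterministic. They may depend on $\D$, the coefficients, the exponents and the time horizon $T$. Dependence on the truncation index $n$ is shown by a subscript.

\subsection{Function spaces}

Let $\Delta$ be the Neumann Laplacian and set
\[
c=\gamma_3/\gamma_1,\qquad \Lambda=c-\Delta,\qquad \cA=\alpha_1\Lambda^2,\qquad S(t)=e^{-t\cA}.
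\]
For $1<q<\infty$, the operator $\Lambda$ is invertible on $L^q$ and has a bounded $H^\infty$-calculus of angle zero \cite{DR96}. The same is then true of $\cA$. For $a\in\R$, let $H^{a,q}$ be the fractional power scale with norm $\|\Lambda^{a/2}v\|_{L^q}$, let $H^a=H^{a,2}$, and let $B^a_{q,p}$ be the real interpolation spaces of this scale. Since $A$ and $\cA$ are symmetric and have the same domain, these are the spaces ${}_\nu H^{a,q}$ and ${}_\nu B^a_{q,p}$ of \cite{BEMO26}.

We use the following standard facts \cite{Ama95,See72,Tri78}. The $H^{a,q}$ form a complex interpolation scale, with
\[
H^{1,q}=W^{1,q},\qquad H^{2,q}=\{v\in W^{2,q}:\partial_nv=0\},\qquad H^{-a,q}=(H^{a,q'})^*.
\]
The usual Sobolev embeddings hold, including $B^{d/q}_{q,1}\emb C(\overline\D)$ and $B^a_{q,1}\emb H^{a,q}\cap B^a_{q,p}$. The semigroup $S$ is bounded, analytic and strongly continuous on $H^{a,q}$, and on $B^a_{q,p}$ for $p<\infty$. For $\beta>a$,
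\begin{equation}\label{eq:smooth}
\|S(t)v\|_{B^\beta_{q,1}}\lesssim t^{-(\beta-a)/4}\|v\|_{H^{a,q}}.
\end{equation}
Combining this with the definition of real interpolation gives, for $v\in B^a_{q,p}$, $p<\infty$ and $\beta>a$,
\begin{equation}\label{eq:besov}
t^{(\beta-a)/4}\|S(t)v\|_{B^\beta_{q,1}}\ \text{ lies in $L^p_*(0,T)$ and tends to $0$ as $t\downarrow0$.}
\end{equation}

Let $H^{a,q}(\ell^2)$ be normed by $\|\Lambda^{a/2}\Phi\|_{L^q(\D;\ell^2)}$. Bounded operators on $L^q$ extend boundedly to $L^q(\ell^2)$. For $p,q\in[2,\infty)$ and progressively measurable $\Phi$, \cite[(2.1)]{NVW12} and Minkowski's inequality give
\begin{equation}\label{eq:BDG}
\Bigl\|\int_0^t\Phi\,\rd W\Bigr\|_{L^p(\Omega;L^q)}^2\lesssim\int_0^t\|\Phi(\xi)\|_{L^p(\Omega;L^q(\ell^2))}^2\,\rd\xi .
\end{equation}
We write
\[
S*f(t)=\int_0^tS(t-\xi)f(\xi)\,\rd\xi,\qquad S\diamond\Phi(t)=\int_0^tS(t-\xi)\Phi(\xi)\,\rd W(\xi),
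\]
and
\[
\cM^{a,\zeta}(t_0,T)=C([t_0,T];H^{a+7/4,\zeta})\cap\bigcap_{0\le\theta<1/2}\ \bigcap_{2\le r<\infty}H^{\theta,r}(t_0,T;H^{a+2-4\theta,\zeta}).
\]

\begin{lemma}[Linear maximal regularity]\label{lem:MR}
Let $a\in\{0,1\}$ and $\zeta\in[2,\infty)$. Let $f$ and $\Phi$ be progressively measurable, with $f\in L^\infty(0,T;H^{a-2,\zeta})$ and $\Phi\in L^\infty(0,T;H^{a,\zeta}(\ell^2))$ a.s. Then $S*f+S\diamond\Phi\in\cM^{a,\zeta}(0,T)$ a.s.
\end{lemma}

\begin{proof}
The operator $\cA$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $H^{a-2,\zeta}\cong L^\zeta$. For $2<r<\infty$ and data that are a.s.\ $L^r$ in time, the linear theory therefore gives
\[
S*f+S\diamond\Phi\in H^{\theta,r}(0,T;H^{a+2-4\theta,\zeta})\cap C([0,T];B^{a+2-4/r}_{\zeta,r})\quad\text{a.s.},\qquad 0\le\theta<\tfrac12 .
\]
See \cite[Theorem~1.2]{NVW12} for the stochastic term, and \cite[Theorem~3.14, Propositions~2.1 and~3.11]{AV25} for the full statement. For $r>16$ the Besov space embeds into $H^{a+7/4,\zeta}$. By inclusion and interpolation, countably many pairs $(\theta,r)$ suffice.
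\end{proof}

\subsection{Scaling and criticality}

The terms $\partial_tu$, $\Delta^2u$ and $\Delta(|u|^2u)$ scale alike under $u\mapsto\lambda^{1/4}u(\lambda t,\lambda^{1/4}x)$. This singles out $B^{d/q-1}_{q,p}$ as a space of data, and it dictates our time weights. For $q\in[2,\infty)$ and $t>0$, put
\[
\delta=\frac d{4q}\in\Bigl(0,\frac38\Bigr],\qquad
\|v\|_t=t^{1/4}\|v\|_{L^\infty}+t^{1/2-\delta}\|v\|_{H^{1,q}} .
\]
Let $K_T$ consist of the continuous maps $u\colon(0,T]\to C(\overline\D)\cap H^{1,q}$ with $\|u(t)\|_t\to0$ as $t\downarrow0$. It is a separable Banach space under $\|u\|_{K_T}=\sup_{0<t\le T}\|u(t)\|_t$.

\section{Main results}\label{sec:results}

\begin{assumption}[Noise]\label{ass}
For each $y\in\R^3$, the map $(t,\omega,x)\mapsto g(t,\omega,x,y)\in\ell^2$ is measurable for the product of the progressive and Borel $\sigma$-algebras. For every $T>0$ and a.e.\ $(t,\omega)\in(0,T)\times\Omega$, the function $g$ is $C^1$ in $(x,y)$, and
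\[
\|\partial_yg\|_{\ell^2}\le C_T,\qquad \|g\|_{\ell^2}+\|\nabla_xg\|_{\ell^2}\le C_T(1+|y|).
\]
\end{assumption}

This follows from \cite[Assumption~2]{BEMO26}, which also asks that $\partial_yg$ and $\nabla_xg$ be Lipschitz in $y$.

For $v\in H^1$, the precession term $\Delta v\times v$ is read as the functional $P(v)$ given by
\[
\langle P(v),\phi\rangle=-\int_\D(\nabla v\times v):\nabla\phi\,\rd x .
\]
H\"older's inequality gives $\|F(v)\|_{H^{-2,4/3}}\lesssim\|v\|_{L^4}^3+\|v\|_{H^1}\|v\|_{L^4}$, and $H^{-2,4/3}\emb H^{-3}$. Hence all the integrals in the next definition exist.

\begin{definition}\label{def:sol}
Let $\tau$ be a bounded stopping time. A \emph{solution on $[0,\tau]$} is a progressively measurable process $u$ such that, almost surely,
\begin{equation}\label{eq:weakclass}
u\in C([0,\tau];H^{-1})\cap L^2(0,\tau;H^1)\cap L^4(0,\tau;L^4)
\end{equation}
and the integrated form of \eqref{eq:main} holds in $H^{-3}$ for all $t\le\tau$. A \emph{global solution} is a solution on $[0,T]$ for every $T>0$.
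\end{definition}

\begin{theorem}[Global well-posedness in the critical space]\label{thm:main}
Let $d\in\{1,2,3\}$, let $g$ satisfy Assumption~\ref{ass}, and let the parameters fall under one of the following cases:
\begin{enumerate}[(I)]
\item $2\le q<\infty$, $2<p<\infty$, and
\[
3-\frac dq<s<\min\Bigl\{3,\,5-\frac dq-\frac4p\Bigr\},\qquad \kappa=\frac p4\Bigl(5-s-\frac dq\Bigr)-1;
\]
\item $p=q=2$, $s=3-d/2$ and $\kappa=0$.
\end{enumerate}
Then \eqref{eq:main} has exactly one global solution for each $u_0\in L^0_{\mathcal F_0}(\Omega;B^{d/q-1}_{q,p})$. With probability one,
\begin{equation}\label{eq:class}
u\in L^p_{\mathrm{loc}}([0,\infty),t^\kappa\rd t;H^{4-s,q})\cap C([0,\infty);B^{d/q-1}_{q,p}),
\end{equation}
the integrated equation holds in $H^{-s,q}$, and
\begin{equation}\label{eq:reg}
u\in H^{\theta,r}_{\mathrm{loc}}((0,\infty);H^{3-4\theta,\zeta}),\qquad 0\le\theta<\tfrac12,\quad r,\zeta\in[2,\infty).
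\end{equation}
\end{theorem}

By Lemma~\ref{lem:class} below, \eqref{eq:class} implies \eqref{eq:weakclass}. The theorem thus includes uniqueness in the class \eqref{eq:class}, as stated in \cite{BEMO26}. Uniqueness itself does not require critical data.

\begin{theorem}[Pathwise uniqueness]\label{thm:unique}
Let $d\le3$ and let $g$ satisfy Assumption~\ref{ass}. Two solutions on $[0,\tau]$ with the same initial value coincide on $[0,\tau]$ almost surely.
\end{theorem}

\begin{remark}
The proof uses only that $G\colon L^2\to L^2(\ell^2)$ is Lipschitz, and it is unchanged if a Lipschitz map $L^2\to L^2$ is added to the drift. Since $L^\infty_tL^2\cap L^2_tH^2\subset L^4_tH^1$, it also gives pathwise uniqueness of the three-dimensional very weak solutions of \cite{XZL26}.
\end{remark}

Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique}, and Theorem~\ref{thm:main} in Section~\ref{sec:exist}.

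\section{Proofs}\label{sec:proofs}

\subsection{Overview and auxiliary results}

Fix $T>0$ and parameters as in Theorem~\ref{thm:main}. Write
\[
B=B^{d/q-1}_{q,p},\qquad m=4-s\in\Bigl(1,\frac52\Bigr],\qquad \mu=\frac{1+\kappa}p=\frac{m+1}4-\delta .
\]
On $[0,T]$, the class \eqref{eq:class} becomes
\[
E_T=\bigl\{u\in C([0,T];B):\ t^\mu\|u(t)\|_{H^{m,q}}\in L^p_*(0,T)\bigr\}.
\]
The operator $L=\cA-A$ is a linear combination of $\Lambda$ and the identity. By the choice of $c$, the drift $b(v)=-Av+F(v)$ has the two forms
\begin{equation}\label{eq:drift}
b(v)=-\cA v+N(v)=-\Lambda h(v)+\gamma_2P(v)+Lv,
\end{equation}
where
\[
N(v)=-\gamma_1\Lambda(|v|^2v)+\gamma_2P(v)+Lv,\qquad h(v)=\alpha_1\Lambda v+\gamma_1|v|^2v .
\]
The first form serves for the contraction, and the second for the two energy estimates.

Let $\zeta\in[2,\infty)$. By definition,
\[
\|N(u)-N(v)\|_{H^{-1,\zeta}}\lesssim\||u|^2u-|v|^2v\|_{H^{1,\zeta}}+\|\nabla u\times u-\nabla v\times v\|_{L^\zeta}+\|u-v\|_{H^{1,\zeta}}.
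\]
With $M=1+\|u\|_{L^\infty}+\|v\|_{L^\infty}$, the Leibniz rule turns this into
\begin{equation}\label{eq:N}
\|N(u)-N(v)\|_{H^{-1,\zeta}}\lesssim M^2\|u-v\|_{H^{1,\zeta}}+M\bigl(\|u\|_{H^{1,\zeta}}+\|v\|_{H^{1,\zeta}}\bigr)\|u-v\|_{L^\infty}.
\end{equation}
Note that $N(0)=0$. Assumption~\ref{ass} and the chain rule give
\begin{equation}\label{eq:G}
\begin{aligned}
\|G(u)-G(v)\|_{L^\zeta(\ell^2)}&\lesssim\|u-v\|_{L^\zeta},\\
\|G(v)\|_{H^{a,\zeta}(\ell^2)}&\lesssim1+\|v\|_{H^{a,\zeta}},\qquad a\in\{0,1\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:class}
Every $u\in E_T$ satisfies \eqref{eq:weakclass} with $\tau=T$.
\end{lemma}

\begin{proof}
Either $\mu<1/2$, or $p=2$ and $\kappa=0$. In both cases H\"older's inequality gives $u\in L^2(0,T;H^{m,q})$. We have $H^{m,q}\emb H^1$ and $B\emb H^{-1}$. Since $H^{d/(2q),q}\emb L^{2q}\emb L^4$ and $m>1$, interpolation gives
\[
\|u\|_{L^4}^2\lesssim\|u\|_{H^{m,q}}\|u\|_{H^{d/q-m,q}}\lesssim\|u\|_{H^{m,q}}\|u\|_B .
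\]
The right-hand side lies in $L^2(0,T)$.
\end{proof}

We next estimate the three terms of the mild formulation. For $u_0\in B$, \eqref{eq:besov} with $\beta=d/q$, $1$ and $m$ shows that
\begin{equation}\label{eq:free}
S(\cdot)u_0\in K_T\cap E_T,\qquad \|S(t)u_0\|_t\in L^p_*(0,T).
\end{equation}
For the deterministic convolution we use the averaging operator
\[
\cH\varphi(t)=\int_0^1\mathsf k(\xi)\varphi(t\xi)\,\rd\xi,\qquad \mathsf k(\xi)=c_\delta\,\xi^{\delta-1}(1-\xi)^{-7/8},
\]
where $c_\delta$ is chosen so that $\int_0^1\mathsf k=1$. By Minkowski's inequality, $\cH$ has norm at most one on $L^\infty(0,t)$ and on $L^p_*(0,t)$, for every $t$. Fix $\rho=5q$. Then $\rho>\max\{8,1/\delta\}$, so $\mathsf k\in L^{\rho'}(0,1)$ and
\begin{equation}\label{eq:holder}
\cH\varphi(t)\lesssim t^{-1/\rho}\|\varphi\|_{L^\rho(0,t)}.
\end{equation}

\begin{lemma}[Deterministic convolution]\label{lem:det}
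Let $f\in C((0,T];H^{-1,q})$, and suppose that $\varphi(t)=t^{1-\delta}\|f(t)\|_{H^{-1,q}}$ tends to $0$ as $t\downarrow0$. Then $S*f\in K_T\cap C([0,T];B)$ and
\[
\|S*f(t)\|_t+t^\mu\|S*f(t)\|_{H^{m,q}}+\|S*f(t)\|_B\lesssim\cH\varphi(t).
\]
\end{lemma}

\begin{proof}
Write $S*f(t)=t\int_0^1S(t(1-\xi))f(t\xi)\,\rd\xi$. For $-1<\beta\le5/2$, \eqref{eq:smooth} gives
\[
t^{\frac{\beta+1}4-\delta}\|S*f(t)\|_{B^\beta_{q,1}}\lesssim\int_0^1(1-\xi)^{-\frac{\beta+1}4}\xi^{\delta-1}\varphi(t\xi)\,\rd\xi\lesssim\cH\varphi(t).
\]
Take $\beta=d/q$, $1$, $m$ and $d/q-1$. Continuity for $t>0$ follows by dominated convergence, and $\cH\varphi(t)\to0$ as $t\downarrow0$.
\end{proof}

\begin{lemma}[Stochastic convolution]\label{lem:stoch}
Let $\Phi$ be progressively measurable. Suppose that
\[
t^{1/4}\|\Phi(t)\|_{L^\rho(\Omega;L^\rho(\ell^2))}\le Q(t)\qquad\text{for a.e.\ }t\in(0,T),
\]
where $Q$ is bounded and nondecreasing. Then $z=S\diamond\Phi$ has a version with $z\in K_T\cap C([0,T];B)$ and $\|z(t)\|_t\in L^p_*(0,T)$ a.s., and
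\[
\|z\|_{L^\rho(\Omega;K_t)}\lesssim\|Q\|_{L^\rho(0,t)},\qquad 0<t\le T.
\]
\end{lemma}

\begin{proof}
Put $Y(t)=t^{1/8}\int_0^t(t-\xi)^{-3/8}S(t-\xi)\Phi(\xi)\,\rd W(\xi)$. By \eqref{eq:BDG},
\begin{equation}\label{eq:Y}
\|Y(t)\|_{L^\rho(\Omega;L^\rho)}^2\lesssim Q(t)^2\,t^{1/4}\int_0^t(t-\xi)^{-3/4}\xi^{-1/2}\,\rd\xi\lesssim Q(t)^2 .
\end{equation}
This bound justifies the stochastic Fubini theorem, which yields the factorization formula of \cite{DKZ87}:
\[
z(t)=\frac{\sin(3\pi/8)}\pi\int_0^t(t-\xi)^{-5/8}\xi^{-1/8}S(t-\xi)Y(\xi)\,\rd\xi .
\]
We take the right-hand side as our version of $z$. Since $\rho>8$, \eqref{eq:smooth} and H\"older's inequality give
\[
t^{1/8}\|z(t)\|_{H^{1,\rho}}+\|z(t)\|_{B^{1/2}_{\rho,1}}\lesssim t^{1/8-1/\rho}\|Y\|_{L^\rho(0,t;L^\rho)} .
\]
Approximating a path of $Y$ by continuous functions shows that $z$ is continuous on $(0,T]$ in $H^{1,\rho}$. The left-hand side dominates $\|z(t)\|_t+\|z(t)\|_B$ up to a constant, because $\rho>\max\{q,d\}$, $1/2-\delta\ge1/8$ and $d/q-1\le1/2$. All the claims now follow from \eqref{eq:Y} and $1/8-1/\rho>0$.
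\end{proof}

\subsection{Proof of uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $u,v$ be the two solutions, and put
\[
w=u-v,\qquad \bar u=\tfrac12(u+v),\qquad \psi=\Lambda^{-1}w .
\]

\step{Step 1: It\^o's formula.}
On $[0,\tau]$ we have
\begin{equation}\label{eq:ito1}
\begin{aligned}
\tfrac12\,\rd\|w\|_{H^{-1}}^2={}&\Bigl(\langle b(u)-b(v),\psi\rangle+\tfrac12\|G(u)-G(v)\|_{H^{-1}(\ell^2)}^2\Bigr)\rd t\\
&+\langle G(u)-G(v),\psi\rangle\,\rd W .
\end{aligned}
\end{equation}
To see this, apply the Hilbert space It\^o formula to $\|S(\eta)w\|_{H^{-1}}^2$ and let $\eta\downarrow0$. The term containing $b$ converges because, almost surely,
\[
b(u)-b(v)\in L^2(0,\tau;H^{-3})+L^{4/3}(0,\tau;H^{-2,4/3})
\]
and $S(2\eta)\psi\to\psi$ in $L^2(0,\tau;H^3)\cap L^4(0,\tau;H^{2,4})$. The noise terms converge in probability, by \eqref{eq:G} and dominated convergence.

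\step{Step 2: the precession term.}
For each $j$,
\[
\partial_ju\times u-\partial_jv\times v=\partial_jw\times\bar u+\partial_j\bar u\times w=2\,\partial_jw\times\bar u+\partial_j(\bar u\times w).
\]
We integrate the last term by parts, using $\partial_n\psi=0$ and $\Delta\psi=c\psi-w$. Since $(\bar u\times w)\cdot w=0$, we obtain
\[
\langle P(u)-P(v),\psi\rangle=-2\int_\D(\nabla w\times\bar u):\nabla\psi\,\rd x+c\int_\D(\bar u\times w)\cdot\psi\,\rd x .
\]
Moreover $\|\psi\|_{H^{1,4}}\lesssim\|\psi\|_{H^2}=\|w\|_{L^2}$. Hence
\[
|\langle P(u)-P(v),\psi\rangle|\lesssim\|\bar u\|_{L^4}\|w\|_{H^1}\|w\|_{L^2}.
\]

\step{Step 3: conclusion.}
The map $y\mapsto|y|^2y$ is monotone on $\R^3$, so $\langle h(u)-h(v),w\rangle\ge\alpha_1\|w\|_{H^1}^2$. The term $\langle Lw,\psi\rangle$ and the It\^o correction are at most $C\|w\|_{L^2}^2$. Now use \eqref{eq:drift}, the inequality $\|w\|_{L^2}^2\le\|w\|_{H^1}\|w\|_{H^{-1}}$, and Young's inequality. The drift in \eqref{eq:ito1} is at most
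\[
-\alpha_1\|w\|_{H^1}^2+C(1+\|\bar u\|_{L^4})\|w\|_{H^1}^{3/2}\|w\|_{H^{-1}}^{1/2}\le C'(1+\|\bar u\|_{L^4}^4)\|w\|_{H^{-1}}^2 .
\]
Therefore
\[
\exp\Bigl(-2C'\int_0^{t\wedge\tau}(1+\|\bar u\|_{L^4}^4)\,\rd\xi\Bigr)\|w(t\wedge\tau)\|_{H^{-1}}^2
\]
is a continuous nonnegative local supermartingale starting at $0$, and so it vanishes. The exponential is positive by \eqref{eq:weakclass}, whence $w=0$.
\end{proof}

\subsection{Proof of well-posedness with rough initial data}\label{sec:exist}

\subsubsection{The truncated equation}

Let $\varepsilon>0$, to be fixed shortly. For an integer $n\ge1$, put
\[
R_n(t)=\varepsilon+nt^{1/4},\qquad (\pi_nu)(t)=u(t)\min\Bigl\{1,\frac{R_n(t)}{\|u(t)\|_t}\Bigr\}.
\]
At each time, $\pi_n$ is the radial retraction onto a ball for $\|\cdot\|_t$, so it is $2$-Lipschitz in that norm.

Let $u,v\in K_T$ and $y(t)=\|u(t)-v(t)\|_t$. Apply \eqref{eq:N} to $\pi_nu$ and $\pi_nv$ with $\zeta=q$. Since $t^{1/4}M\le3R_n(t)$, we get
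\begin{equation}\label{eq:Ntrunc}
t^{1-\delta}\|N(\pi_nu)(t)-N(\pi_nv)(t)\|_{H^{-1,q}}\lesssim R_n(t)^2\,y(t).
\end{equation}
Lemma~\ref{lem:det} then provides a constant $C_0$, independent of $\varepsilon$ and $n$, such that
\begin{equation}\label{eq:key}
\bigl\|S*\bigl(N(\pi_nu)-N(\pi_nv)\bigr)(t)\bigr\|_t\le C_0(\varepsilon^2+n^2t^{1/2})\,\cH y(t).
\end{equation}
We fix $\varepsilon$ by $C_0\varepsilon^2=1/4$.

\begin{proposition}[Truncated equation]\label{prop:trunc}
Let $u_0\in L^0_{\mathcal F_0}(\Omega;B)$ and $n\ge1$. There is an adapted process $u_n$ with paths in $K_T\cap E_T$ such that
\begin{equation}\label{eq:mild}
u_n=S(\cdot)u_0+S*N(\pi_nu_n)+S\diamond G(\pi_nu_n).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: contraction.}
Let $\mathcal X$ be the set of adapted processes $u$ with $u-S(\cdot)u_0\in L^\rho(\Omega;K_T)$. Their paths lie in $K_T$ by \eqref{eq:free}. Let $\Gamma u$ be the right-hand side of \eqref{eq:mild} with $u$ in place of $u_n$. Since $\pi_nu\in K_T$ and $\|\pi_nu\|_{K_T}\le R_n(T)$, the bounds \eqref{eq:N}--\eqref{eq:G} and Lemmas~\ref{lem:det}--\ref{lem:stoch} show that $\Gamma$ maps $\mathcal X$ into itself. No moments of $u_0$ are needed.

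For $u,v\in\mathcal X$, let $Q(t)=\|u-v\|_{L^\rho(\Omega;K_t)}$. By \eqref{eq:holder}, the right-hand side of \eqref{eq:key} is at most $\frac14\|u-v\|_{K_t}+C_n\|y\|_{L^\rho(0,t)}$. By \eqref{eq:G}, Lemma~\ref{lem:stoch} applies to $G(\pi_nu)-G(\pi_nv)$ with a multiple of $Q$. Thus
\[
\|\Gamma u-\Gamma v\|_{L^\rho(\Omega;K_t)}\le\tfrac14Q(t)+C_n\|Q\|_{L^\rho(0,t)} .
\]
In the complete metric $\sup_{t\le T}e^{-\lambda t}Q(t)$, the map $\Gamma$ has Lipschitz constant at most $\frac14+C_n(\lambda\rho)^{-1/\rho}$. This is less than one for large $\lambda$, so $\Gamma$ has a fixed point $u_n$. By \eqref{eq:free} and the same two lemmas, $u_n\in C([0,T];B)$ a.s.

\step{Step 2: integrability of the weighted norm.}
Put $z=S\diamond G(\pi_nu_n)$. Fix a path, and set
\[
y(t)=\|u_n(t)\|_t,\qquad y_0(t)=\|S(t)u_0\|_t+\|z(t)\|_t .
\]
Then $y$ is bounded, and $y_0\in L^p_*(0,T)$ by \eqref{eq:free} and Lemma~\ref{lem:stoch}. Choose $t_n\in(0,T]$ with $C_0n^2t_n^{1/2}\le1/4$. By \eqref{eq:key} with $v=0$, we have $y\le y_0+\frac12\cH y$ on $(0,t_n)$. Iteration gives $y\le\sum_{j\ge0}2^{-j}\cH^jy_0$ there. Hence $y\in L^p_*(0,T)$.

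\step{Step 3: the bound in $H^{m,q}$.}
We check that each term of \eqref{eq:mild} lies in $E_T$. The first does by \eqref{eq:free}. For the second, Lemma~\ref{lem:det}, \eqref{eq:Ntrunc} and Step~2 give
\[
t^\mu\|S*N(\pi_nu_n)(t)\|_{H^{m,q}}\le C_n\cH y(t)\in L^p_*(0,T).
\]
For the third, \eqref{eq:G} gives $\|G(\pi_nu_n)(t)\|_{H^{1,q}(\ell^2)}\le C_nt^{\delta-1/2}$. By \eqref{eq:smooth} and \eqref{eq:BDG},
\begin{equation}\label{eq:zm}
\|z(t)\|_{L^p(\Omega;H^{m,q})}^2\le C_n\int_0^t(t-\xi)^{-\frac{m-1}2}\xi^{2\delta-1}\,\rd\xi\le C_nt^{1-2\mu}.
\end{equation}
Consequently $\E\int_0^T\bigl(t^\mu\|z(t)\|_{H^{m,q}}\bigr)^p\,\frac{\rd t}t\le C_n\int_0^Tt^{p/2-1}\,\rd t<\infty$.
\end{proof}

\subsubsection{Global well-posedness}

Define the stopping times
\[
\tau_n=T\wedge\inf\{t\in(0,T]:\|u_n(t)\|_t\ge R_n(t)\}.
\]
They are strictly positive, since $\|u_n(t)\|_t\to0$ as $t\downarrow0$ and $R_n\ge\varepsilon$. Testing \eqref{eq:mild} against the eigenfunctions of $\Lambda$ converts it to integrated form. By Lemma~\ref{lem:class}, $u_n$ is therefore a solution of \eqref{eq:main} on $[0,\tau_n]$.

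Theorem~\ref{thm:unique} gives $u_n=u_{n+1}$ on $[0,\tau_n\wedge\tau_{n+1}]$. As $R_n\le R_{n+1}$, this forces $\tau_n\le\tau_{n+1}$. Put $\sigma=\lim_n\tau_n$, and define $u=u_n$ on $[0,\tau_n]$. We shall show that, almost surely, $\tau_n=T$ for large $n$.

Let $\tau\le\sigma$ be a stopping time. We say that $u$ is \emph{bounded in $X$ up to $\tau$} if
\[
\sup_{t_0\le t<\tau}\|u(t)\|_X<\infty\quad\text{a.s., for every }t_0>0,
\]
where $\sup\emptyset=0$. By construction, $u$ is bounded in $L^\infty\cap H^1$ up to each $\tau_n$.

\begin{lemma}[Parabolic regularization]\label{lem:boot}
Let $\tau\le\sigma$ be a stopping time, $0<t_0<T$ and $\zeta\in[2,\infty)$.
\begin{enumerate}[(a)]
\item If $u$ is bounded in $H^1$ up to $\tau$, then $u$ agrees on $[t_0,\tau)$ with a process whose paths lie in $\cM^{0,2}(t_0,T)$.
\item If $u$ is bounded in $L^\infty\cap H^{1,\zeta}$ up to $\tau$, the same holds with $\cM^{1,\zeta}(t_0,T)$.
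\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1=t_0/2$, $f=\mathbf 1_{[t_1,\tau)}N(u)$ and $\Phi=\mathbf 1_{[t_1,\tau)}G(u)$. Testing against eigenfunctions shows that
\[
u(t)=S(t-t_1)\mathbf 1_{\{\tau>t_1\}}u(t_1)+S*f(t)+S\diamond\Phi(t),\qquad t_1\le t<\tau .
\]
The first term is smooth on $[t_0,T]$ with values in every $H^{\beta,\zeta}$. To the other two we apply Lemma~\ref{lem:MR}. In case (b), its hypotheses hold with $a=1$, by \eqref{eq:N} and \eqref{eq:G}. In case (a), they hold with $a=0$ and $\zeta=2$, by \eqref{eq:G} and
\[
\|N(v)\|_{H^{-2}}\lesssim\|v\|_{L^6}^3+\|\nabla v\|_{L^2}\|v\|_{L^4}+\|v\|_{L^2}\lesssim1+\|v\|_{H^1}^3 .\qedhere
\]
\end{proof}

\begin{proposition}[Energy bound]\label{prop:energy}
The process $u$ is bounded in $H^1$ up to $\sigma$.
\end{proposition}

\begin{proof}
The energy
\[
\En(v)=1+\frac{\alpha_1}2\|v\|_{H^1}^2+\frac{\gamma_1}4\|v\|_{L^4}^4
\]
is a continuous polynomial on $H^1$, with derivative $\En'(v)=h(v)$. Fix $t_0\in(0,T)$ and $n$. We work on the event $\{\tau_n>t_0\}$ and the interval $I=[t_0,\tau_n]$. Lemma~\ref{lem:boot}(b), with $\tau=\tau_n$ and $\zeta=2$, shows that $u\in C(I;H^1)\cap L^2(I;H^3)$.

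\step{Step 1: It\^o's formula.}
We claim that, on $I$,
\begin{equation}\label{eq:ito2}
\rd\En(u)=\Bigl(\langle b(u),h(u)\rangle+\frac12\sum_{k\ge1}\En''(u)[G_k(u),G_k(u)]\Bigr)\rd t+\langle G(u),h(u)\rangle\,\rd W .
\end{equation}
Apply It\^o's formula in $H^1$ to $\En(S(\eta)u)$ and let $\eta\downarrow0$. The noise terms converge in probability, since $S(\eta)u\to u$ in $C(I;H^1)$ and $S(\eta)G(u)\to G(u)$ in $L^2(I;H^1(\ell^2))$. The remaining integrand is $\langle S(\eta)b(u),h(S(\eta)u)\rangle$. Here $b(u)\in L^2(I;H^{-1})$ by \eqref{eq:N}. The map $h\colon H^3\to H^1$ is continuous, and $\|v\|_{L^\infty}^2\lesssim\|v\|_{H^1}\|v\|_{H^3}$ implies
\[
\|h(v)\|_{H^1}\lesssim(1+\|v\|_{H^1}^2)\|v\|_{H^3}.
\]
By dominated convergence, $h(S(\eta)u)\to h(u)$ in $L^2(I;H^1)$. This proves \eqref{eq:ito2}.

\step{Step 2: the drift.}
For $v\in H^3$, the function $P(v)=\Delta v\times v$ is pointwise orthogonal to $v$ and to $\Delta v$, and hence to $h(v)$. By \eqref{eq:drift},
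\[
\langle b(v),h(v)\rangle=-\|h(v)\|_{H^1}^2+\langle Lv,h(v)\rangle\le\tfrac14\|Lv\|_{H^{-1}}^2\lesssim\En(v).
\]
By \eqref{eq:G},
\[
\sum_{k\ge1}\En''(v)[G_k(v),G_k(v)]\le\alpha_1\|G(v)\|_{H^1(\ell^2)}^2+3\gamma_1\|v\|_{L^4}^2\|G(v)\|_{L^4(\ell^2)}^2\lesssim\En(v).
\]
So the drift in \eqref{eq:ito2} is at most $C\En(u)$, with $C$ independent of $n$.

\step{Step 3: the maximal inequality.}
For $J\in\mathbb N$, let $V_{n,J}=\{\tau_n>t_0,\ \En(u(t_0))\le J\}\in\mathcal F_{t_0}$. The process
\[
\mathbf 1_{V_{n,J}}\,e^{-C(t\wedge\tau_n)}\En(u(t\wedge\tau_n)),\qquad t_0\le t\le T,
\]
is a continuous nonnegative local supermartingale with initial value at most $J$. Hence
\[
\mathbb P\Bigl(V_{n,J}\cap\Bigl\{\sup_{t_0\le t\le\tau_n}\En(u(t))>\lambda\Bigr\}\Bigr)\le\frac{e^{CT}J}\lambda,\qquad\lambda>0 .
\]
These events increase with $n$. Let $n\to\infty$, then $\lambda\to\infty$, and then $J\to\infty$. We find that $\sup_{t_0\le t<\sigma}\En(u(t))<\infty$ a.s.
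\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:boot} with $\tau=\sigma$. By Proposition~\ref{prop:energy} and part (a), $u$ is bounded in $H^{7/4}\emb L^\infty\cap H^1$ up to $\sigma$. By part (b) with $\zeta=2$, it is then bounded in $H^{11/4}\emb H^{2,4}\emb W^{1,\infty}$ up to $\sigma$. Since $u=u_1$ near $t=0$, it follows that
\[
Z=\sup_{0<t<\sigma}\|u(t)\|_t<\infty\quad\text{a.s.}
\]
On $\{\tau_n<T\}$, the continuity of $u_n$ gives $n\tau_1^{1/4}\le R_n(\tau_n)\le Z$. Thus, almost surely, $\tau_n=T$ for all large $n$.

Consequently $u$ is a solution on $[0,T]$ with paths in $K_T\cap E_T$. Part (b) of Lemma~\ref{lem:boot} now applies for every $\zeta\in[2,\infty)$, and gives $u\in\cM^{1,\zeta}(t_0,T)$ for every $t_0>0$. The integrated equation holds in $H^{-s,q}$, because $s>1$ and, almost surely,
\[
\cA u\in L^2(0,T;H^{-s,q}),\quad N(u)\in L^1(0,T;H^{-1,q}),\quad G(u)\in L^2(0,T;L^q(\ell^2)).
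\]
By Theorem~\ref{thm:unique}, the solutions for $T=1,2,\dots$ are consistent, and the global solution that they define is the only one. It satisfies \eqref{eq:class} and \eqref{eq:reg}.
\end{proof}

\begin{remark}[A rougher additive part]
The proof also covers \cite[Remark~3.11]{BEMO26}. Add to $g$ a progressively measurable term $g^{(0)}$ that lies in $L^\infty((0,T)\times\Omega;W^{1,q_0}(\ell^2))$ for all $T$, where $q_0\ge4$. Since $W^{1,4}\emb L^\infty$, only the case $a=1$, $\zeta>q_0$ of \eqref{eq:G} is lost. In \eqref{eq:zm}, treat $S\diamond g^{(0)}$ separately. It lies in $L^p(0,T;H^{3,4})$ by Lemma~\ref{lem:MR}, and $H^{3,4}\emb H^{m,q}$ because $m\le1+d/q$. Theorem~\ref{thm:main} follows, with \eqref{eq:reg} restricted to $\zeta\le q_0$.
\end{remark}

\end{document}
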